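\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\kac}{k^{\mathrm{ac}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\art}{\mathbf{a}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{\Large\textbf{On the logarithm of the universal deformation and
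the cuspidal representations of level $1$ or $1/2$ in the cohomology of
$\XX(\pi^2)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito, Mieda and Tsushima showed by a local computation that, in odd
residue characteristic, the cohomology of the Lubin-Tate curve
$\XX(\pi^2)$ realizes the Langlands and Jacquet-Langlands
correspondences in levels $1$ and $1/2$. We give a short proof of their
theorem. The curves which carry this cohomology are read off from the
vanishing of the logarithm at two torsion points, and the group action
is found with the help of a CM point. The argument is the same in equal
and mixed characteristic. It needs no expansion of the universal group
law, no blow-up and no passage to infinite level.
\end{abstract}

\section{Introduction}

Fix a non-archimedean local field $F$ whose residue field
$k=\mathbb{F}_q$ has odd characteristic $p$, and a uniformizer $\pi$.
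Let $D$ be the quaternion division algebra over $F$. The deformations of
a formal $\OO_F$-module of height two are parametrized by an open unit
disc $\XX(1)\ni u$. Trivializing the $\pi^2$-torsion gives a Galois
covering $\XX(\pi^2)\to\XX(1)$ with group $G=\GL_2(\OO_F/\pi^2)$, and
\[
\GG=G\times\OO_D^\times\times I_F
\]
acts on its cohomology. Ito, Mieda and Tsushima \cite{IMT} find two
families of Artin-Schreier curves in the stable reduction of
$\XX(\pi^2)$, and decompose their cohomology groups $W$ and $W'$ under
$\GG$. Their main result \cite[Theorem 7.10]{IMT} says that the three
tensor factors of each summand give rise to representations of
$\GL_2(F)$, $D^\times$ and $W_F$ which match under the
Jacquet-Langlands and Langlands correspondences. This verifies locally
a part of non-abelian Lubin-Tate theory \cite{Ca}. Their proof expands
the multiplication by $\pi$, blows up singular points of several
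reductions, and follows each of the three groups through the
changes of variables.

Later local work goes much further, by one of two routes. Weinstein
\cite{W} passes to infinite level and approximates the determinant
morphism near CM points; see also \cite{BW}, \cite{IT2}, \cite{To} and
\cite{O}, and see \cite{Mi} for the return to the cohomology of the
tower. The other route stays at finite level. Imai and Tsushima
\cite{IT1} compute a stable model in level three, Tsushima \cite{Ts}
treats all levels in odd equal characteristic with explicit models, and
Takaya \cite{Ta} treats unramified CM points on local Shimura varieties
with Breuil-Kisin-Fargues modules. Our only aim is a simple proof of the
theorem of \cite{IMT}, for every $F$ as above.

Let $\YY$ and $\YY'$ be the inverse images in $\XX(\pi^2)_\CC$ of
\begin{equation}\label{discs}
\{v(u)\ge 1\}\qquad\text{and}\qquad
\coprod_{\zeta\in\mu_{2(q+1)}}\{v(u-\zeta\sqrt\pi)\ge 3/4\}
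\end{equation}
respectively. We put $W=H^1(\overline{\YY},\Ql)$ and
$W'=H^1(\overline{\YY'},\Ql)$; these are the spaces of \cite{IMT}, see
Remark \ref{compare}. Each disc in \eqref{discs} contains a point with
CM by a quadratic extension $L/F$. In section \ref{prelim} we show that
on such a disc the logarithm is, up to a unit and modulo $\pi$, a
combination $f_++\eta f_-$ of two fixed series, where $\eta$ is a
coordinate. In section \ref{red} we split the level structure into
its two eigencomponents $x_\pm$ for $L$. The logarithm kills torsion
points, so that
\[
f_+(x_+)+\eta f_-(x_-)\equiv 0,\qquad f_+(x_-)+\eta f_-(x_+)\equiv 0.
\]
The leading terms of these two congruences are already the
Artin-Schreier equations, and a comparison of degrees shows that they
describe the whole reduction. In section \ref{act} we find the action of
the elements which fix the CM point, and of some translations. No other
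action is needed. In section \ref{coh}, Frobenius reciprocity gives $W$
and $W'$ together, and we conclude with Theorem \ref{main}.

Several ideas are borrowed. The coordinate $\eta$ comes from the period
map of Gross and Hopkins \cite{GH}. Centering the analysis at CM points
is due to Coleman and McMurdy \cite{CM} and to Weinstein \cite{W}, and
the stabilizers of section \ref{act} occur in \cite{W} and \cite{BW}.
Coordinates adapted to $L$ are used in \cite{BW} and \cite{Ts}. The two
congruences are a finite level analogue of the rank condition on
quasi-logarithms in \cite{SW}. Our use of Huber's comparison theorem
follows \cite{Ts} and \cite{Mi}. What we add is that the linearized
logarithm alone determines these reductions at finite level, in both
characteristics and for both kinds of $L$.

As in \cite{IMT}, we quote the description of $\pi_0(\XX(\pi^2)_\CC)$
from \cite{St} and the explicit form of the two correspondences from
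\cite{BH}, and we study the cohomology only as a representation of $\GG$.
We use no result proved in \cite{IMT}, no stable model and no global
argument.

\begin{notation}
Let $\CC$ be a completed algebraic closure of $F$, with valuation $v$
such that $v(\pi)=1$, maximal ideal $\mathfrak m\subset\OO_\CC$ and
residue field $\kac$. We fix $\varpi=\sqrt\pi\in\CC$. We write $x\sim y$
if $v(x-y)>v(y)$. The letter $o$ stands for an element of
$\mathfrak m$, possibly different at each occurrence. A bar denotes a
residue class, or the canonical reduction of an affinoid. For a finite
extension $L/F$, let $k_L$ be its residue field, $q_L=|k_L|$, and
$U_L^n=1+\mathfrak p_L^n$. The reciprocity map
$\art_L\colon W_L\to L^\times$ sends geometric Frobenius elements to
uniformizers; it maps the inertia group $I_L$ onto $\OO_L^\times$. The
unramified quadratic extension of $F$ is $E$. We put
$U_D^n=1+\mathfrak p_D^n$. Representations and cohomology have
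coefficients in $\Ql$, where $\ell\ne p$.
\end{notation}

\section{Preliminaries on the Lubin-Tate curve}\label{prelim}

\subsection{The universal deformation and the group action}

We recall the model of \cite[Sections 5 and 12--14]{GH}, which is
available in either characteristic. There is a formal $\OO_F$-module
$\FF_u$ over $\OO_F[[u]]$ with logarithm
\begin{equation}\label{log}
f_u(X)=\sum_{n\ge0}e_nX^{q^n},\qquad e_{-1}=0,\quad e_0=1,\quad
\pi e_n=e_{n-1}u^{q^{n-1}}+e_{n-2}.
\end{equation}
Its specialization $\FF_0$ is a Lubin-Tate $\OO_E$-module with logarithm
\[
f(X)=\sum_{n\ge 0}X^{q^{2n}}/\pi^n .
\]
The reduction $\Sigma=\FF_0\otimes\kac$ has endomorphism ring
$\OO_D=\OO_E\oplus\OO_E\varphi$, where $[\varphi](X)=X^q$ and
$\varphi^2=\pi$, and $\FF_u$ gives its universal deformation.

A $\CC$-point of $\XX(\pi^2)$ is a pair $(u,\phi)$, where
$u\in\mathfrak m$ and $\phi\colon(\OO_F/\pi^2)^2\to\FF_u[\pi^2]$ is an
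isomorphism. The group $\GG$ acts on points on the right, and on
cohomology on the left. An element $g\in G$ replaces $\phi$ by
$\phi\circ g$. An element $\sigma\in I_F$ applies $\sigma^{-1}$ to all
coordinates. An element $b\in\OO_D^\times$ acts through an automorphism
$u\mapsto b(u)$ of the deformation ring and the unique isomorphism
$\FF_u\to\FF_{b(u)}$ which is $[b^{-1}]$ modulo $(\pi,u)$. Modulo $\pi$,
the multiplication by $\pi$ on $\FF_u$ starts with $uX^q$. Comparing
these first terms gives
\begin{equation}\label{bu}
b(u)\equiv\bar b^{\,q-1}u \pmod{(\pi,u^2)}.
\end{equation}

We shall compute in the $\OO_D$-module
$M=\Sigma(\mathfrak m/\varpi\OO_\CC)$. We write $\oplus$, $\ominus$ and
$[b]$ for its operations. Valuations on $M$ are truncated at $1/2$, and
\[
v(x\ominus y)=v(x-y),\qquad [\varphi]y=y^q,\qquad
[b]y\sim\bar by\quad(b\in\OO_D^\times,\ y\neq 0).
\]
Since $f$ maps $\varpi\OO_\CC$ into itself, it induces an $\OO_E$-linear
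map
\begin{equation}\label{flin}
f\colon M\to\CC/\varpi\OO_\CC .
\end{equation}
If $v(u)\ge1/2$, a level structure $\phi$ induces an $\OO_F$-linear map
into $M$, and $(g,b,\sigma)\in\GG$ changes this map by
\begin{equation}\label{action}
\phi\mapsto[b^{-1}]\circ\sigma^{-1}\circ\phi\circ g .
\end{equation}

\subsection{CM points and the period coordinate}

Let $L\subset D$ be either $E$ (the \emph{unramified case}) or
$F(\varphi)$ (the \emph{ramified case}). We embed the latter in $\CC$ by
$\varphi\mapsto\varpi$. As a formal $\OO_L$-module, $\Sigma$ has height
one, so it lifts to a Lubin-Tate $\OO_L$-module. This is the canonical
lifting of \cite{G}. It is $\FF_{u_L}$ for some $u_L$ in the completed
maximal unramified extension of $L$. Thus $v(u_L)\ge1/2$, and $u_E=0$.
By Lubin-Tate theory, $\sigma\in I_L$ acts on its torsion points as
$[\art_L(\sigma)]$.

\begin{lemma}\label{period}
The disc $v(u)\ge1/2$ has a coordinate $s\equiv u/\varpi\pmod\pi$ such
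that, coefficientwise,
\[
f_u(X)\equiv c\,\bigl(f(X)+s\varpi^{-1}f(X^q)\bigr)\pmod\pi
\]
for a function $c\equiv1\pmod \pi$. We have $s(u_L)=0$ in the unramified
case and $s(u_L)=1$ in the ramified case.
\end{lemma}

\begin{proof}
Put $\Lambda=\OO_\CC\langle u/\varpi\rangle$ and $c_n=\varpi^ne_n$. Then
$c_0=1$ and $c_1=u/\varpi$. Since $q^{n+1}-1\ge n+2$, induction on $n$
gives
\[
c_{n+2}-c_n=c_{n+1}u^{q^{n+1}}/\varpi\in\varpi^{n+2}\Lambda .
\]
Hence $c_{2n}$ and $c_{2n+1}$ have limits $c$ and $cs$, and $e_n$ is
congruent modulo $\pi\Lambda$ to $c\varpi^{-n}$ for even $n$ and to
$cs\varpi^{-n}$ for odd $n$. This is the congruence. At $u=0$ all
$c_{2n+1}$ vanish, so $s=0$.

In the ramified case, take $u=u_L$. The endomorphism $\varpi$ of $\FF_u$
is $X^q$ modulo $\varpi$, and $f_u(\varpi X)$ is integral. So
$f_u(X^q)-\varpi f_u(X)$ is integral. Its coefficients are
$\varpi^{1-n}(c_{n-1}-c_n)$, and therefore $s=1$.
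\end{proof}

We treat the two cases together, with the following notation.
\[
\begin{array}{c|c|c}
 &\text{unramified}&\text{ramified}\\ \hline
\pi_L,\ q_L&\pi,\ q^2&\varpi,\ q\\
\tau&\text{a root of }\tau^{q-1}=-1&\varpi\\
f_+,\ f_-&f(X),\ f(X^q)&f(X)\pm\varpi^{-1}f(X^q)\\
\eta&s/\varpi&(1-s)/(1+s)\\
B&\{v(u)\ge1\}=\{v(\eta)\ge0\}&\{v(u-\varpi)\ge\frac34\}=\{v(\eta)\ge\frac14\}\\
\mathfrak b&\varpi\OO_\CC&\OO_\CC
\end{array}
\]
In both cases $\OO_L=\OO_F\oplus\OO_F\tau$ with $\tau^2\in F$, we have
$f_+(X)=\sum_nX^{q_L^n}/\pi_L^n$, and $\eta$ is a coordinate on the disc
$B$ which vanishes at $u_L$. By \eqref{flin}, the maps
$f_\pm\colon M\to\CC/\mathfrak b$ are additive and satisfy
\begin{equation}\label{eigen}
f_\pm([\tau]y)\equiv\pm\tau f_\pm(y)\pmod{\mathfrak b}.
\end{equation}
Here we use $\varphi\tau=-\tau\varphi$ in the unramified case and
$\varphi^2=\pi$ in the ramified case. If $u\in B$, every torsion point
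$y$ of $\FF_u$ is a zero of $f_u$, so Lemma \ref{period} gives
\begin{equation}\label{torsion}
f_+(y)+\eta f_-(y)\in\pi y\,\OO_\CC .
\end{equation}

\subsection{The subspaces $\YY_L$}\label{subspaces}

By \eqref{bu}, the stabilizer of $B$ in $\OO_D^\times$ is
$K=\OO_L^\times U_D^1$. In the unramified case $K=\OO_D^\times$. In the
ramified case the $\OO_D^\times$-orbit of $B$ consists of the discs in
\eqref{discs} with $\zeta^{q+1}=1$. In both cases $I_L$ preserves $B$
and $I_F$ preserves the orbit. Let $\YY_L\subset\XX(\pi^2)_\CC$ be the
inverse image of the orbit. Thus $\YY=\YY_E$.

The other half of $\YY'$ comes from another uniformizer. Let
$c\in\mu_{q-1}$ be a non-square, and let $\beta^{q^2-1}=c^{-1}$. Then
$\beta^{-1}f_u(\beta X)$ satisfies \eqref{log} with $\pi'=c\pi$ and
$u'=c\beta^{q-1}u$ in place of $\pi$ and $u$. Since
$(u'/\sqrt{\pi'})^{q+1}=-(u/\sqrt\pi)^{q+1}$, this change of model
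interchanges the discs with $\zeta^{q+1}=1$ and those with
$\zeta^{q+1}=-1$. So $\YY'$ is the disjoint union of the spaces $\YY_L$
for the two ramified quadratic extensions $F(\sqrt\pi)$ and
$F(\sqrt{\pi'})$. As $\pi$ is arbitrary, it suffices to study the first.

\subsection{Connected components and reductions}\label{facts}

We use three general facts.
\begin{itemize}
\item[(a)] The connected components of $\XX(\pi^2)_\CC$ form a torsor
under $(\OO_F/\pi^2)^\times$, on which $(g,b)\in G\times\OO_D^\times$
acts by $\det(g)\Nrd(b)^{-1}$. See \cite{St}.
\item[(b)] Let $Y$ be a reduced connected affinoid over $\CC$, finite
and flat of degree $n$ over the closed unit disc with coordinate $r$.
Then $\overline Y$ is reduced and connected, and $\OO(\overline Y)$ is a
finite torsion-free $\kac[r]$-module. See \cite[6.2 and 6.3]{BGR}. Its
rank is at most $n$, because independent elements lift to independent
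elements.
\item[(c)] If a reduced affinoid $Y$ over $\CC$ has smooth reduction,
then $H^1(\overline Y)\simeq H^1(Y)$ and
$H^1_c(\overline Y)\simeq H^1_c(Y)$, functorially and compatibly with
forgetting supports. See \cite[Theorems 3.5.13 and 5.7.6]{Hu} and
\cite[Section 2]{Mi}.
\end{itemize}

\section{Computation of the reduction of $\YY_L$}\label{red}

We identify $\OO_F^2$ with $\OO_L$ by the basis $1,\tau$. Choose a
generator $\xi$ of the $\OO_L$-module $\FF_{u_L}[\pi^2]$. Let $P$ be the
point $(u_L,\ x\mapsto[x]\xi)$, and let $Y$ be the connected component
of $\YY_L$ which contains $P$. Then $Y\to B$ is a Galois covering, whose
group is the stabilizer $H$ of $Y$ in $G$.

Let $\mathfrak A$ be the ring of $\OO_F$-linear endomorphisms of $\OO_L$
which preserve $\mathfrak p_L$. Let $U\subset G$ be the image of
$1+\pi_L\mathfrak A$. It consists of the $g$ with $g(1)\in U_L^1$ and
$g(\tau)\in\tau U_L^1$. Its order is $q^4$ in the unramified case and
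$q^5$ in the ramified case, and $U\cap\SL_2$ has index $q$ in $U$.

\subsection{Leading terms and two congruences}

\begin{lemma}\label{lead}
1.\ At every point of $Y$ we have $\phi(x)\sim[x]\xi$ for all non-zero
$x\in\OO_L/\pi^2$.
\\2.\ If $(g,b)\in G\times U_D^1$ preserves $Y$, then $g\in U$ and
$\det g\equiv\Nrd b\pmod{\pi^2}$. In particular $H\subset U\cap\SL_2$.
\end{lemma}

\begin{proof}
Let $y\ne0$ be a torsion point of $\FF_u$, with $u\in B$. Each term of
$\eta f_-(y)$, and also $\pi y$, has larger valuation than some term of
$f_+(y)$. So by \eqref{torsion} the terms of least valuation in $f_+(y)$
cancel to first order. The valuation of the $n$-th term is strictly
convex in $n$, so they are two consecutive terms, and
\begin{equation}\label{root}
y^{q_L^n(q_L-1)}\sim-\pi_L\qquad\text{for some }n\ge0 .
\end{equation}
Divide the function $\phi(x)$ on $Y$ by one of its values of least
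valuation. By \eqref{root}, the reduction of the quotient takes finitely
many values. It is constant because $\overline Y$ is connected.
Evaluating at $P$ proves 1.

For 2, apply 1 at the point $P(g,b)$. By \eqref{action} we get
$[b^{-1}g(x)]\xi\sim[x]\xi$ for $x=1,\tau$, which means that $g\in U$.
The congruence is \ref{facts}(a).
\end{proof}

Put $\lambda=[\tau]\xi$ and $\nu=\lambda^{q^2}$. Lubin-Tate theory gives
$v(\lambda)=v(\pi_L)/q^2(q_L-1)$, so \eqref{root} becomes
\begin{equation}\label{nu}
\nu^{q_L-1}\sim-\pi_L .
\end{equation}
We define $M$-valued functions on $Y$ by
\[
x_\pm=[\tfrac12]\bigl(\phi(\tau)\oplus[\pm\tau]\phi(1)\bigr),\qquad
z=x_+\ominus\lambda .
\]
They are power series in $\phi(1)$ and $\phi(\tau)$, and we regard such
series as analytic functions by lifting their coefficients. The
functions $z$ and $x_-$ vanish in $M$ at $P$. By Lemma \ref{lead}.1 their
valuations exceed $v(\lambda)$ everywhere on $Y$. In particular
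$x_+\sim\lambda$.

By \eqref{eigen} and \eqref{torsion} we have, modulo $\mathfrak b$,
\begin{align*}
2f_+(x_\pm)&\equiv f_+(\phi(\tau))\pm\tau f_+(\phi(1))\\
&\equiv-\eta\bigl(f_-(\phi(\tau))\pm\tau f_-(\phi(1))\bigr)
\equiv-2\eta f_-(x_\mp).
\end{align*}
Also $f_+(\lambda)\equiv0$, by \eqref{torsion} at $u_L$. Hence
\begin{align}
f_+(x_-)+\eta f_-(x_+)&\equiv0\pmod{\mathfrak b},\label{one}\\
f_+(z)+\eta f_-(x_-)&\equiv0\pmod{\mathfrak b}.\label{two}
\end{align}
We now take leading terms at an arbitrary $\CC$-point of $Y$. By the
maximum principle, a congruence modulo $\mathfrak m$ between integral
functions which holds at every point is an identity on $\overline Y$. We
denote a function and its reduction by the same letter.

\subsection{The unramified case}

By \eqref{nu}, we have $f(y)=y+(1+o)y^{q^2}/\pi$ whenever
$v(y)>v(\lambda)$. Put
\[
\eta=r,\qquad x_-=\lambda^qt,\qquad z=\lambda^{q^2}a .
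\]
Then $B$ is the unit disc with coordinate $r$, and
\begin{align*}
f_+(x_-)&=\frac{\nu^q}{\pi}\bigl((1+o)t^{q^2}+o\,t\bigr),&
f_-(x_+)&=\frac{\nu^q}{\pi}(1+o),\\
f_+(z)&=\nu\bigl(a-(1+o)a^{q^2}\bigr),&
f_-(x_-)&=\nu\bigl(t^q-(1+o)t^{q^3}\bigr).
\end{align*}
Both $\nu^q/\pi$ and $\nu$ have valuation less than $1/2$. So
\eqref{one} shows that $t$ is integral and that $t^{q^2}=-r$ on
$\overline Y$. Then \eqref{two} shows that $a$ is integral and that
$a^{q^2}-a=t^{q^3+q^2}-t^{q^2+q}$. In other words,
$a^q+a-t^{q^2+q}$ equals its own $q$-th power. It is therefore constant
on $\overline Y$, and it vanishes at $P$. We obtain
\begin{equation}\label{curveu}
a^q+a=t^{q(q+1)},\qquad t^{q^2}=-r .
\end{equation}

\subsection{The ramified case}

Here $f_\pm(y)=\sum_ny^{q^n}/(\pm\varpi)^n$. By \eqref{nu}, this is
$y\pm y^q/\varpi+(1+o)y^{q^2}/\pi$ whenever $v(y)>v(\lambda)$. If
$y\sim\lambda$, the terms with $n=2,3$ dominate; they cancel in $f_+$,
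so they add up in $f_-$. Put
\[
\eta=\nu^{(q-1)/2}r,\qquad x_-=\lambda^{(q+1)/2}w,\qquad z=\lambda^qa .
\]
Again $B$ is the unit disc with coordinate $r$, and
\begin{gather*}
f_\pm(x_-)=\frac{\nu^{(q+1)/2}}{\pi}\bigl((1+o)w^{q^2}+o\,w^q+o\,w\bigr),
\qquad f_-(x_+)=\frac\nu\pi(2+o),\\
f_+(z)=\frac\nu\varpi\bigl(o\,a+a^q-(1+o)a^{q^2}\bigr).
\end{gather*}
Both $\nu^{(q+1)/2}/\pi$ and $\nu/\varpi$ have negative valuation. So
\eqref{one} shows that $w$ is integral and that $w^{q^2}=-2r$ on
$\overline Y$. Since $\nu^q/\pi\sim-\nu/\varpi$, it follows from
\eqref{two} that $a$ is integral and that
$a^{q^2}-a^q=-rw^{q^2}=\frac12w^{2q^2}$.

By definition $x_-=z\oplus(\xi\ominus\phi(1))^q$, and we now know that
$v(z)>v(\lambda^{(q+1)/2})$. Hence the function
$t=(\xi\ominus\phi(1))/\xi^{(q+1)/2}$ is integral, and $t^q=w$ on
$\overline Y$. As $\overline Y$ is reduced, we obtain
\begin{equation}\label{curver}
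a^q-a=\tfrac12t^{2q^2},\qquad t^{q^3}=-2r .
\end{equation}

\subsection{Comparison of degrees}

\begin{proposition}\label{reduction}
We have $H=U\cap\SL_2$. The reduction $\overline Y$ is the smooth affine
curve \eqref{curveu} in the unramified case, and \eqref{curver} in the
ramified case.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the coordinate ring of the curve in question. It is
a smooth domain, and it is free over $\kac[r]$ of rank $q^3$ or $q^4$
respectively. In both cases this rank is $|U\cap\SL_2|$. We have
constructed a $\kac[r]$-algebra map $\mathcal R\to\OO(\overline Y)$. It
is injective, because every non-zero ideal of $\mathcal R$ meets
$\kac[r]$ non-trivially. By \ref{facts}(b) and Lemma \ref{lead}.2, the
rank of $\OO(\overline Y)$ is at most $|H|\le|U\cap\SL_2|$. So all these
numbers are equal. Thus $\OO(\overline Y)$ lies in the fraction field of
$\mathcal R$ and is finite over $\mathcal R$. It equals $\mathcal R$
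because $\mathcal R$ is normal.
\end{proof}

\section{Action of the stabilizer on $\overline Y$}\label{act}

Let $S$ be the stabilizer of $Y$ in
$\GG_L=G\times\OO_D^\times\times I_L$. By Lubin-Tate theory the group
\[
T=\{(b\,\art_L(\sigma),b,\sigma)\mid b\in\OO_L^\times,\ \sigma\in I_L\}
\]
fixes $P$, so $T\subset S$. Since $G$ permutes the components over $B$
transitively, $S$ maps onto $K\times I_L$, with kernel $H$. Multiplying
by an element of $T$ and applying Lemma \ref{lead}.2, we see that
\[
S\subset\mathbf J=J\times K\times I_L,\qquad\text{where }J=\OO_L^\times U.
\]

On both $\mathrm{End}_F(L)$ and $D$, put
$\pr(x)=\frac12(x+\tau x\tau^{-1})$. This is an $L$-bimodule projection
onto $L$, and it maps $\mathfrak A$ and $\OO_D$ onto $\OO_L$. So it
induces homomorphisms from $J$ and from $J_D=\OO_L^\times(1+\pi_L\OO_D)$
to $\OO_L^\times/U_L^2$. We identify $U_L^1/U_L^2$ with $k_L$ by
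$1+\pi_Lx\mapsto\bar x$. Let $A\subset k_L$ be the image of the elements
of $U_L^1$ of norm one. In the unramified case $A=\{x\mid x^q+x=0\}$,
and we put $m=q+1$. In the ramified case $A=k$, and we put $m=2$. The
group $A\times\mu_m$ acts on $\overline Y$ by translating $a$ and
scaling $t$.

\begin{proposition}\label{stab}
1.\ The element $(b\,\art_L(\sigma),b,\sigma)$ of $T$ acts on
$\overline Y$ by $(a,t)\mapsto(a,\zeta t)$, where $\zeta=\bar b^{\,q-1}$
in the unramified case and $\zeta=\overline{\art_L(\sigma)}^{\,(q-1)/2}$
in the ramified case.
\\2.\ An element $(g,b,1)\in S$ with $b\in1+\pi_L\OO_D$ fixes $t$, and
translates $a$ by the class of $\pr(g)/\pr(b)$ in $U_L^1/U_L^2=k_L$.
This class lies in $A$.
\end{proposition}

\begin{proof}
We have $z=\lambda^{q_L}a$ and $x_-=\lambda^dw$, where $d=q$ and $w=t$
in the unramified case, and $d=(q+1)/2$ in the ramified case. Note that
$d<q_L$.

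We prove 1. Put $c=\art_L(\sigma)$, and denote conjugation in $L/F$ by a
prime. Replacing $\phi$ by $\phi\circ\tau$ replaces $x_\pm$ by
$[\pm\tau]x_\pm$. Also $\sigma^{-1}\lambda=[c^{-1}]\lambda$. So by
\eqref{action} our element acts on the values of $z$ and $x_-$ by
\[
z\mapsto[c]\sigma^{-1}z,\qquad x_-\mapsto[b^{-1}b'c']\sigma^{-1}x_- .
\]
Since $\sigma$ is trivial on $\kac$, it multiplies $a$ by
$\bar c^{\,1-q_L}=1$, and it multiplies $w$ by the residue class of
$b^{-1}b'c'c^{-d}$, which is $\zeta$. In the ramified case $w=t^q$ and
$\zeta=\pm1$, so $t$ is also multiplied by $\zeta$.

We prove 2. By Lemma \ref{lead}.2 we can write $g=1+\gamma$ and
$b^{-1}=1+\beta$ with $\gamma\in\pi_L\mathfrak A$ and
$\beta\in\pi_L\OO_D$. By Lemma \ref{lead}.1, our element changes
$\phi(\tau)$ and $[\tau]\phi(1)$, and hence $x_-$, by elements of
valuation at least $q_Lv(\lambda)$. So it fixes $w$ and $t$ on
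$\overline Y$. It must then translate $a$ by an element of $A$, namely
the value of $a$ at $P(g,b)$. At that point $z=[\delta]\xi$, where
\[
\delta=\tfrac12\bigl(b^{-1}g(\tau)+\tau b^{-1}g(1)\bigr)-\tau
\equiv\bigl(\pr(\gamma)+\pr(\beta)\bigr)\tau\pmod{\pi_L^2\tau\OO_D}.
\]
Since $[\pi_L\tau]\xi=\lambda^{q_L}$ in $M$, the value of $a$ is the
residue class of $(\pr(\gamma)+\pr(\beta))/\pi_L$.
\end{proof}

In particular $H$ acts through $\pr\colon H\to A$. This map is
surjective, because $H$ contains the elements of $U_L^1$ of norm one.

\section{Analysis of the cohomology}\label{coh}

\subsection{The cohomology of $\overline Y$}

The following lemma is standard.

\begin{lemma}\label{curve}
The curve $\overline Y$ is isomorphic to $a^q+a=t^{q+1}$ in the
unramified case and to $a^q-a=t^2$ in the ramified case. As
representations of $A\times\mu_m$,
\[
H^1_c(\overline Y)\xrightarrow{\ \sim\ }H^1(\overline Y)\simeq
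\bigoplus_{\psi\ne1}\ \bigoplus_{\omega\ne1}\psi\otimes\omega ,
\]
where $\psi$ and $\omega$ run over the non-trivial characters of $A$ and
$\mu_m$.
\end{lemma}

\begin{proof}
Subtract $t^{q+1}$, respectively $\frac12(t^2+t^{2q})$, from $a$. This
commutes with $A\times\mu_m$ and gives the equation $a^q+a=-t^{q+1}$,
respectively $a^q-a=\frac12t^2$. There is one point at infinity, so
$H^1_c=H^1$. The quotients by $A$ and by $\mu_m$ are affine lines, so
neither group has invariants. For $\psi,\omega\ne1$, the
$\psi\otimes\omega$-part is $H^1_c$ of a rank one sheaf on
$\mathbb G_m\ni t^m$ which is tame at $0$ and has Swan conductor one at
$\infty$. It has dimension one by the Grothendieck-Ogg-Shafarevich
formula.
\end{proof}

\subsection{The cohomology of $\overline{\YY}_L$}

Let $\Theta_L$ be the set of characters
$\theta=\theta_0\cdot(\chi\circ\Nr_{L/F})$ of $\OO_L^\times$ of the
following form. The character $\theta_0$ is trivial on $U_L^2$ and
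non-trivial on $A$. In the unramified case $\chi=1$. In the ramified
case $\chi$ is one of the $q$ characters of $(\OO_F/\pi^2)^\times$ which
are trivial on $\mu_{q-1}$; it is determined by $\theta$, since
$\Nr_{L/F}(U_L^2)=U_F^1$. In both cases
\begin{equation}\label{count}
|\Theta_L|=q(q-1)(q_L-1)=(q-1)[J:H].
\end{equation}
We extend $\theta$ to characters of $J$ and of $J_D$ by
\[
\tilde\theta(g)=\theta_0(\pr g)\chi(\det g),\qquad
\tilde\theta_D(b)=\theta_0(\pr b)\chi(\Nrd b).
\]
Note that $\tilde\theta_D$ is trivial on $U_D^3$. Let $\varepsilon$ be
the trivial character of $\OO_L^\times$ in the unramified case, and its
character of order two in the ramified case. We set
\[
\pi_\theta=\Ind_J^G\tilde\theta,\qquad
\pi'_\theta=\Ind_{I_L}^{I_F}\bigl((\varepsilon\theta)\circ\art_L\bigr).
\]
In the ramified case $J_D=K$, and we set
$\rho_\theta=\Ind_{K}^{\OO_D^\times}\tilde\theta_D$. In the unramified
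case, $\rho_\theta$ denotes a representation of $\OO_D^\times$ such that
\begin{equation}\label{heis}
\rho_\theta|_{U_D^2}\simeq\tilde\theta_D^{\oplus q},\qquad
\mathrm{Tr}\,\rho_\theta(\zeta)=-\theta(\zeta)\quad
(\zeta\in\mu_{q^2-1}\setminus\mu_{q-1}).
\end{equation}
Its existence is shown in the next proof. It is irreducible and unique,
by the usual Heisenberg argument. Indeed, the commutator pairing
$(x,y)\mapsto\theta(1+\pi(xy^q-x^qy))$ on $U_D^1/U_D^2\simeq k_E$ is
non-degenerate, because $\theta$ is non-trivial on $A$. So $U_D^1$ has
exactly one irreducible representation over $\tilde\theta_D|_{U_D^2}$,
and its dimension is $q$. Two extensions of it to $\OO_D^\times$ differ
by a character of $\mu_{q^2-1}$, which the trace condition forces to be
trivial.

\begin{proposition}\label{decomp}
There is an isomorphism of $\GG$-representations
\[
H^1(\overline{\YY}_L)\simeq\bigoplus_\theta
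\pi_\theta^\vee\otimes\rho_\theta\otimes\pi'_\theta ,
\]
where $\theta$ runs over $\Theta_L$ in the unramified case, and over
$\Theta_L/\mathrm{Gal}(L/F)$ in the ramified case.
\end{proposition}

\begin{proof}
The group $\GG_L$ permutes the components of $\YY_L$ transitively. Hence
\[
H^1(\overline{\YY}_L)|_{\GG_L}=\Ind_{\mathbf J}^{\GG_L}V,\qquad
V=\Ind_S^{\mathbf J}H^1(\overline Y).
\]
Since $\mathbf J=SJ$ and $S\cap J=H$, we have
$V|_J=\Ind_H^JH^1(\overline Y)$. Let $V_\theta\subset V$ be the
eigenspace of $J$ for $\tilde\theta^{-1}$. By Frobenius reciprocity,
evaluation at $1$ is an $S$-equivariant isomorphism from $V_\theta$ onto
the eigenspace of $A$ for $\theta_0^{-1}$ in $H^1(\overline Y)$. By Lemma
\ref{curve}, the latter is $\bigoplus_{\omega\ne1}\omega$ as a
representation of $\mu_m$. So $\dim V_\theta=m-1$, and \eqref{count}
gives $V=\bigoplus_{\theta\in\Theta_L}V_\theta$.

An element $(b,\sigma)\in K\times I_L$ acts on $V_\theta$ as
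$\tilde\theta(g)$ times the action of $(g,b,\sigma)$, for any $g$ with
$(g,b,\sigma)\in S$. We apply this to the two kinds of elements in
Proposition \ref{stab}.
\begin{itemize}
\item An element $(b,\sigma)\in\OO_L^\times\times I_L$ acts by
$\theta(b)\,\theta(\art_L(\sigma))\bigoplus_{\omega\ne1}\omega(\zeta)$,
with $\zeta$ as in Proposition \ref{stab}.1.
\item An element $b\in1+\pi_L\OO_D$ acts by the scalar
$\tilde\theta(g)\,\theta_0(\pr b/\pr g)$. This is $\tilde\theta_D(b)$,
because $\det g\equiv\Nrd b$.
\end{itemize}
In the unramified case, it follows that $I_L=I_F$ acts by
$\theta\circ\art_L$ and that the action of $K=\OO_D^\times$ satisfies
\eqref{heis}. In the ramified case, it follows that $V_\theta$ is the
character $\tilde\theta_D\otimes((\varepsilon\theta)\circ\art_L)$ of
$K\times I_L$. Inducing to $\GG_L$, we get in both cases
\[
H^1(\overline{\YY}_L)|_{\GG_L}\simeq\bigoplus_{\theta\in\Theta_L}
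\pi_\theta^\vee\otimes\rho_\theta\otimes
\bigl((\varepsilon\theta)\circ\art_L\bigr).
\]
This finishes the unramified case. In the ramified case the summands are
the eigenspaces of $I_L$. An element of $I_F\setminus I_L$ interchanges
those of $\theta$ and of its conjugate. These two characters are
distinct, since $\theta$ is non-trivial on the elements of norm one. So
the sum of the two eigenspaces is induced to $\GG$ from either of them.
\end{proof}

\subsection{Conclusion}

Let $\theta\in\Theta_L$, and let $\vartheta$ be any extension of $\theta$
to $L^\times$. As in \cite[7.3]{IMT}, we attach to it representations of
$\GL_2(F)$, $D^\times$ and $W_F$.

Let $\Pi_\vartheta$ be the representation of $\GL_2(F)$ compactly induced
from the character of $L^\times(1+\pi_L\mathfrak A)$ which extends both
$\vartheta$ and $\tilde\theta$. The pair $(L/F,\vartheta)$ is admissible,
and $\Pi_\vartheta$ is the irreducible cuspidal representation attached
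to it in \cite[Section 19]{BH}. Every minimal cuspidal representation of
level $1$ arises in this way with $L=E$, and every cuspidal
representation of level $1/2$ arises with $L$ ramified
\cite[Section 20]{BH}.

Let $R_\vartheta$ be the representation of $D^\times$ induced from the
following representation of $L^\times U_D^1$. In the unramified case this
group is $F^\times\OO_D^\times$, and we extend $\rho_\theta$ by letting
$F^\times$ act through $\vartheta$. In the ramified case we take the
character which is $\tilde\theta_D$ on $U_D^1$ and
$x\mapsto(-1)^{2v(x)}\vartheta(x)$ on $L^\times$.

Let $\Delta$ be the character of $L^\times$ attached to
$(L/F,\vartheta)$ in \cite[34.4]{BH}. It depends only on
$\vartheta|_{U_L^1}$, and its restriction to $\OO_L^\times$ is
$\varepsilon$. Let $\|\cdot\|$ be the unramified character of $W_F$ with
value $q^{-1}$ at a geometric Frobenius element. We set
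\[
\Pi'_\vartheta=\|\cdot\|^{1/2}\otimes
\Ind_{W_L}^{W_F}\bigl((\Delta^{-1}\vartheta)\circ\art_L\bigr).
\]

We write $\mathrm{JL}$ for the Jacquet-Langlands correspondence,
$\mathrm{LL}$ for the Langlands correspondence, and
$\mathrm{LL}_\ell(\,\cdot\,)=\mathrm{LL}(\|\cdot\|^{-1/2}\otimes\cdot\,)$
for its $\ell$-adic normalization \cite[Section 35]{BH}. We can now prove
the main theorem.

\begin{theorem}\label{main}
Let $F$ be any non-archimedean local field with $p\ne2$.
\\1.\ The $\GG$-representation $W\oplus W'$ is a direct summand of
$H^1(\XX(\pi^2)_\CC,\Ql)$ on which $U_D^3$ acts trivially, and
\[
W\simeq\bigoplus_{\theta\in\Theta_E}
\pi_\theta^\vee\otimes\rho_\theta\otimes\pi'_\theta,\qquad
W'\simeq\bigoplus_L\ \bigoplus_{\theta\in\Theta_L/\mathrm{Gal}(L/F)}
\pi_\theta^\vee\otimes\rho_\theta\otimes\pi'_\theta ,
\]
where $L$ runs over the two ramified quadratic extensions of $F$.
\\2.\ For every $\theta$ in either sum and every extension $\vartheta$,
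the restrictions of $\Pi_\vartheta$, $R_\vartheta$ and $\Pi'_\vartheta$ to
$\GL_2(\OO_F)$, $\OO_D^\times$ and $I_F$ contain $\pi_\theta$,
$\rho_\theta$ and $\pi'_\theta$ respectively, and
\[
R_\vartheta=\mathrm{JL}(\Pi_\vartheta),\qquad
\Pi_\vartheta=\mathrm{LL}_\ell(\Pi'_\vartheta).
\]
\end{theorem}

\begin{proof}
The affinoid $\mathbf Z=\YY\sqcup\YY'$ is $\GG$-stable, and it has smooth
reduction by Proposition \ref{reduction}. By \ref{facts}(c) and Lemma
\ref{curve}, the composite of the equivariant maps
\[
H^1_c(\mathbf Z)\to H^1(\XX(\pi^2)_\CC)\to H^1(\mathbf Z)=W\oplus W'
\]
is an isomorphism. So $W\oplus W'$ is a direct summand. The rest of 1
follows from subsection \ref{subspaces} and Proposition \ref{decomp}.

The three containments in 2 follow from the definitions, since
$\Delta^{-1}$ restricts to $\varepsilon$. By \cite[34.4]{BH},
$\mathrm{LL}$ sends $\Ind_{W_L}^{W_F}(\vartheta\circ\art_L)$ to
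$\Pi_{\Delta\vartheta}$. Applied to $\Delta^{-1}\vartheta$, this gives the
second equality. By \cite[56.5 and 56.6]{BH}, $\mathrm{JL}(\Pi_\vartheta)$
is induced from a representation of $L^\times U_D^1$. In the ramified case
it is the character used to define $R_\vartheta$. In the unramified case
it is the representation which satisfies \eqref{heis} and on which
$F^\times$ acts by $\vartheta$. This gives the first equality.
\end{proof}

\begin{remark}\label{compare}
We compare the statement with \cite{IMT}.
\\1.\ By Proposition \ref{reduction}, $\overline{\YY}$ consists of
$q^2(q-1)(q^2-1)$ curves $a^q+a=t^{q+1}$, and $\overline{\YY'}$ consists
of $2q(q^2-1)^2$ curves $a^q-a=t^2$. The substitutions of
\cite[3.2, 3.4 and 3.5]{IMT} place the curves found there over the discs
\eqref{discs}, and the numbers agree. So $W$ and $W'$ are the spaces
considered there. In the unramified case $\theta$ is the strongly
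primitive character $w$ of loc.\ cit. In the ramified case $L$, $\theta_0$
and $\chi$ are $E_1$, $\Lambda'_{w_1,a}$ and $w_2$. Choosing $\vartheta$
corresponds to choosing the character of $\mathbb Z$ there. Thus
Theorem \ref{main} contains \cite[Theorem 7.10]{IMT}, together with the
decompositions on which it rests.
\\2.\ The character $\varepsilon$ does not appear in
\cite[Corollary 7.9]{IMT}, because $t\mapsto-t$ is taken to act trivially
on the cohomology of $a^q-a=t^2$ in \cite[Lemma 7.5]{IMT}. This is the
hyperelliptic involution, which acts by $-1$. The resulting sign is the
restriction of $\Delta$, as their main theorem requires.
\\3.\ The exponents of $\Delta$ and of $\|\cdot\|^{1/2}$ in
$\Pi'_\vartheta$ are printed with the opposite signs in \cite{IMT}. Ours
follow from the conventions of \cite{BH} recalled above. Neither sign
affects the restriction to $I_F$.
\end{remark}

\end{document}
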